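\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spi}{\mathrm{s}\pi}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Rationality of Stable Primitivity Ranks for Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
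Given a word $w$ in a free group and an irreducible character $\phi$ of a compact group $G$, Puder and Shomroni defined the stable $\phi$-primitivity rank $\spi^\phi(w)$. It is a relative of stable commutator length that bounds the Fourier coefficients of $w$-random elements of $G\wr S_N$. They left open whether it is rational and whether it has a gap, both of which they had proved for linear characters.
We prove both for every compact $G$ and every non-trivial $\phi$. The defining infimum is attained on a finite list of diagrams that depends only on $w$ and $\phi(1)$. We also show that $\spi^\phi(w)$ is an exact decay rate of stable Fourier coefficients on $(G\times G)\wr S_N$.
As an application, word measures on $\Aff(\F_q)\wr S_N$ determine Wilton's stable primitivity rank up to a factor $q/(q-1)$, uniformly in $w$.
The proof replaces linear programming by Hilbert's finiteness theorem for rings of invariants.
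\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a family of invariants of words in free groups, one for each irreducible character of each compact group. Each invariant is an infimum over infinitely many graphs, and our main result is that the infimum is a minimum. We first describe the invariants and their relation to random elements of wreath products.

Throughout, $F_r$ is the free group with basis $B$, and $w\in F_r$ is a non-trivial cyclically reduced word of length $|w|$. The group $G$ is compact, and $\phi$ is a \textbf{non-trivial} irreducible character of $G$. Graphs are finite, with directed edges labeled by $B$, and morphisms preserve directions and labels. A graph is \textbf{folded} if every vertex has at most one outgoing and at most one incoming edge with each label. We write $\Omega$ for the bouquet with one loop for each letter, and $\Gamma_w$ for the cycle that spells $w$.

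\subsection*{What is the stable $\phi$-primitivity rank?}

\begin{definition}
A \textbf{diagram} $D$ of $w$ is a pair of morphisms
\[ \Gamma_w \xleftarrow{\ \rho\ } P \xrightarrow{\ b\ } \Gamma, \]
where $\rho$ is a covering of finite degree $\deg(D)\ge1$, the graph $\Gamma$ is folded, and $b$ is surjective. It is \textbf{efficient} if $b$ is injective on every fiber of $\rho$, and \textbf{connected} if $\Gamma$ is connected. We put $\chi(D)=\chi(\Gamma)$. The components of $P$, read in the direction of $w$, are the \textbf{cycles} of $D$.
\end{definition}

Place independent Haar-random elements of $G$ on the edges of $\Gamma$. For a cycle $c$, let $g_c$ be the product of these elements along the closed path $b(c)$, where an edge crossed backwards contributes the inverse of its element. This is well defined up to conjugacy, so we may set
\[ \E_D[\phi]=\E\Big[\prod_{c}\phi(g_c)\Big]. \]

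\begin{definition}[{\cite[Definition 4.7]{PS25}}]\label{def_spf}
The \textbf{stable $\phi$-primitivity rank} of $w$ is
\[ \spi^\phi(w)=\inf\Big\{\frac{-\chi(D)}{\deg(D)} :\ D \text{ is an efficient diagram of } w \text{ and } \E_D[\phi]\neq0\Big\}, \]
where $\inf\emptyset=\infty$.
\end{definition}

Call a connected diagram \textbf{irreducible} if $b$ is not an isomorphism and there is no splitting $\pi_1(\Gamma)=H_1*H_2$, with $H_1,H_2\ne1$, in which every cycle is conjugate into a factor. (In the terminology of \cite{PS25}, $b$ is proper algebraic.) Wilton's \textbf{stable primitivity rank} $\spi(w)$ is the infimum of $-\chi(D)/\deg(D)$ over the irreducible efficient diagrams \cite[Definition 10.6]{Wil24}. Restricting Definition~\ref{def_spf} to connected or to irreducible diagrams does not change its value (Lemma~\ref{lem_irreducible}), so $\spi\le\spi^\phi$.

For example, let $\phi$ be a faithful linear character of the cyclic group $C_m$. Then $\E_D[\phi]$ equals $1$ if the signed number of times that $P$ crosses each edge of $\Gamma$ is divisible by $m$, and equals $0$ otherwise. In this case $\spi^\phi$ is the stable mod-$m$ primitivity rank $\spi^{(m)}$ of \cite{PS23}.

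\subsection*{What does it measure?}

View $G\wr S_N$ as the group of $N\times N$ monomial matrices with entries in $G$. Let $h$ be such a matrix, with underlying permutation $\sigma$. For a cycle $c$ of $\sigma$, let $h_c$ be the product of the entries of $h$ along $c$. For a partition $\mu$ of $d\ge1$, let $\zeta^\mu$ be the corresponding character of $S_d$, and for $N\ge d$ put
\begin{equation}\label{eq_character}
\xi_N^{\phi,\mu}(h)=\sum_{\substack{A\subseteq[N],\ |A|=d\\ \sigma(A)=A}}\zeta^\mu(\sigma|_A)\prod_{c\text{ a cycle of }\sigma|_A}\phi(h_c).
\end{equation}
The sequences $\xi^{\phi,\mu}=(\xi_N^{\phi,\mu})_N$ are the \textbf{stable irreducible characters supported on $\phi$}. The dimension of $\xi_N^{\phi,\mu}$ is $\binom Nd\phi(1)^d\zeta^\mu(1)$, which is of order $N^d$.

We write $\E_w[\,\cdot\,]$ for the expectation at the element obtained by substituting independent Haar-random elements for the letters of $w$. For large $N$, the Fourier coefficient $\E_w[\xi_N^{\phi,\mu}]$ is a rational function of $N$. Its \textbf{decay rate} $\beta=\beta(w,\xi^{\phi,\mu})$ is defined by
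\[ \E_w[\xi_N^{\phi,\mu}]\sim C\cdot(\dim\xi_N^{\phi,\mu})^{-\beta},\qquad C\neq0, \]
with $\beta=\infty$ if the rational function is zero. By \cite[Theorem 1.6]{PS25},
\begin{equation}\label{eq_lower}
\beta(w,\xi^{\phi,\mu})\ge\spi^\phi(w)\qquad\text{for every }\mu.
\end{equation}

\subsection*{Statement of the main result}

For linear characters, Puder and Shomroni \cite{PS23} proved three things: the invariant is rational or infinite, it takes no value in $(0,1)$, and \eqref{eq_lower} is sharp. In \cite[Section 1, after Theorem 1.6]{PS25} they leave all three open for general $\phi$. Table~\ref{table_history} lists what was known.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Paper & Invariant & Result\\
\hline\hline
\cite{Cal09} & stable commutator length & rational, computable\\
\hline
\cite{Wil22} & $\spi$ & rational, computable\\
\hline
\cite{PS23} & $\spi^\phi$ with $\phi(1)=1$ & rational, computable, gap, \eqref{eq_lower} is sharp\\
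\hline
\cite{PS25} & every $\spi^\phi$ & the inequality \eqref{eq_lower}\\
\hline
This paper & every $\spi^\phi$ & rational, gap, an exact decay rate\\
\hline
\end{tabular}
\caption{Stable invariants of words}
\label{table_history}
\end{table}

One class of characters plays a special role. Let $G=A\rtimes Q$ with $A$ compact abelian and $Q$ finite, and let $\mathcal O\ne\{\mathbf 1\}$ be a $Q$-orbit of linear characters of $A$. Then
\[ \phi(a,t)=\sum_{\theta\in\mathcal O:\ t\theta=\theta}\theta(a) \]
is an irreducible character of $G$, which we call an \textbf{orbit character}. Examples are the non-trivial characters of abelian groups and the standard characters of $S_3$, $S_4$, $\mathrm O(2)$ and $C_m\wr S_k$ with $m\ge2$.

\begin{theorem}[Main Result]\label{thm_main}
Let $1\ne w\in F_r$, let $G$ be a compact group, and let $\phi$ be a non-trivial irreducible character of $G$.
\begin{enumerate}
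\item $\spi^\phi(w)$ is rational or infinite. More precisely, from $w$ and $m=\phi(1)$ alone one can compute a finite list $\mathcal L(w,m)$ of connected efficient diagrams such that
\[ \spi^\phi(w)=\min\Big\{\frac{-\chi(D)}{\deg(D)} :\ D\in\mathcal L(w,m),\ \E_D[\phi]\ne0\Big\}, \]
where $\min\emptyset=\infty$. In particular, $\spi^\phi(w)$ is computable when $G$ is finite.
\item Write $w=u^k$, where $k\ge1$ and $u$ is not a proper power. If $\langle\phi^j,\mathbf 1\rangle\neq0$ for some $1\le j\le k$, then $\spi^\phi(w)=0$. Otherwise $\spi^\phi(w)\ge1$.
\item Let $\phi\boxtimes\bar\phi$ be the character $(g,g')\mapsto\phi(g)\overline{\phi(g')}$ of $G\times G$. Then
\[ \spi^\phi(w)=\min_\mu\beta\big(w,\xi^{\phi\boxtimes\bar\phi,\mu}\big). \]
If $\phi$ is an orbit character, then also $\spi^\phi(w)=\min_\mu\beta(w,\xi^{\phi,\mu})$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) settle the rationality and gap problems in full. Part (3) shows that every $\spi^\phi$ can be read off from word measures. It gives the sharpness of \eqref{eq_lower} itself only for orbit characters and for characters of the form $\phi\boxtimes\bar\phi$. We do not decide whether \eqref{eq_lower} is sharp for every $\phi$.

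\begin{corollary}
If $G$ is finite, then $\spi^\phi$ is a profinite invariant: two words that induce the same measure on every finite group have the same value of $\spi^\phi$.
\end{corollary}

\subsection*{Application: Wilton's rank from a fixed base group}

By \cite[Theorem 1.2]{PS25}, $\spi(w)$ is a decay rate on $S_m\wr S_N$, where $m$ may depend on $w$. If the base group is fixed in advance, one still obtains an approximation that is uniform in the word. Let $\Aff(\F_q)=\F_q\rtimes\F_q^\times$, and let $\phi_q$ be its character that counts fixed points on $\F_q$ and subtracts $1$.

\begin{theorem}\label{thm_affine}
For every prime power $q$ and every $1\neq w\in F_r$,
\[ \spi(w)\ \le\ \min_\mu\beta(w,\xi^{\phi_q,\mu})=\spi^{\phi_q}(w)\ \le\ \frac{q}{q-1}\,\spi(w). \]
In particular, $\spi(w)\le\spi^{(2)}(w)\le2\,\spi(w)$.
\end{theorem}

\subsection*{Related works}

The relation between word measures and ranks of subgroups goes back to Puder and Parzanchevski \cite{PP15}. Magee and Puder \cite{MP19} identified stable commutator length as a decay rate on unitary groups. Ta Shma \cite{TS26} recently showed that $\spi(w)$ can be smaller than the primitivity rank of $w$ minus one. For wreath products, the formula that separates the role of $G$ from that of $S_N$ is Shomroni's induction-convolution lemma \cite[Lemma 5.1]{Sho23}. We need its version for the characters \eqref{eq_character}, which is due to \cite{PS25}.

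The rationality theorems in Table~\ref{table_history} rest on linear programming. One cuts a surface or a graph into pieces of finitely many types, chosen so that every way of regluing the pieces is admissible. We use the same cutting, but for $\phi(1)>1$ the condition $\E_D[\phi]\neq0$ concerns a sum of complex numbers that depends on the whole gluing. Example~\ref{ex_cancel} shows that it cannot be tested piece by piece. We therefore treat all gluings of given pieces together, as a spanning set for a space of invariant polynomials.

Both ingredients of this argument are known in other settings. The first fundamental theorem of invariant theory was applied to partition functions of graphs in \cite{Sze07} and \cite{DGLRS12}. Finite generation of invariants underlies the rationality of moment polytopes; see Mumford's appendix to \cite{Nes84}, and \cite{Bri87}. The proof of Theorem~\ref{thm_affine} assembles a finite cover from local data on a Whitehead graph, a technique also used in \cite{Wil18}.

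\subsection*{Overview of the paper}

\begin{enumerate}
\item[Sec \ref{sec_types}:] We encode efficient diagrams by local types and matchings.
\item[Sec \ref{sec_contraction}:] We state the contraction lemma, our main tool, and derive a finiteness theorem from it.
\item[Sec \ref{sec_main}:] We prove Theorem~\ref{thm_main}.
\item[Sec \ref{sec_affine}:] We prove Theorem~\ref{thm_affine}.
\item[Sec \ref{sec_proof}:] We prove the contraction lemma.
\end{enumerate}

\section{Diagrams and Local Types}\label{sec_types}

\subsection*{Reduction to irreducible diagrams}

In any diagram, $\Gamma$ is a union of immersed cycles. Hence all its vertices have degree at least $2$, and $\chi(D)\le0$. Under disjoint union, $\chi$ and $\deg$ are additive and $\E_D[\phi]$ is multiplicative.

We will twice replace a graph by the image of $P$ in it. If $\Gamma$ has no tree components and $\Gamma'\subseteq\Gamma$ is a union of immersed cycles, then
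\begin{equation}\label{eq_subgraph}
-\chi(\Gamma')\le-\chi(\Gamma).
\end{equation}
Indeed, within each component of $\Gamma$, the first Betti numbers of the components of $\Gamma'$ add up to at most the first Betti number of that component.

\begin{lemma}\label{lem_irreducible}
For every efficient diagram $D$ with $\E_D[\phi]\ne0$, there is an irreducible efficient diagram $D'$ with $\E_{D'}[\phi]\neq0$ and $-\chi(D')/\deg(D')\le-\chi(D)/\deg(D)$.
\end{lemma}

\begin{proof}
Among the efficient diagrams of degree $\deg(D)$ with non-zero expectation, choose one with $-\chi$ minimal. It suffices to show that all its components are irreducible, since one of them then has the required ratio.

Let $D_0=(P\to\Gamma)$ be a component. The map $b$ is not an isomorphism, because in that case $\E_{D_0}[\phi]=\int_G\phi=0$. Suppose that $\pi_1(\Gamma)=H_1*H_2$ non-trivially, with every cycle conjugate into a factor. Then $b$ factors through $\Gamma_1\sqcup\Gamma_2$, where $\Gamma_i$ is the core of the cover of $\Gamma$ corresponding to $H_i$. The map from $P$ onto its image in $\Gamma_1\sqcup\Gamma_2$ is again efficient. It has the same expectation, since a Haar-random homomorphism $\pi_1(\Gamma)\to G$ restricts to independent Haar-random homomorphisms on $H_1$ and $H_2$. Finally,
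\[ -\chi(\Gamma_1)-\chi(\Gamma_2)=-\chi(\Gamma)-1. \]
By \eqref{eq_subgraph}, this contradicts minimality.
\end{proof}

\subsection*{Types and gluings}

We write $o(e)$ and $t(e)$ for the origin and the terminus of an edge $e$.

\begin{definition}
A \textbf{vertex type} is a non-empty set $S$ of vertices of $\Gamma_w$. An \textbf{edge type} is a non-empty set $I$ of edges of $\Gamma_w$ that have the same label. The set of vertex types is denoted by $\mathcal S$.

For $S\in\mathcal S$ and $x\in B$, consider the set of all $x$-edges of $\Gamma_w$ with origin in $S$. Let $\Out(S)$ consist of those among these sets that are non-empty. Define $\In(S)$ in the same way, using termini. Each of $\Out(S)$ and $\In(S)$ contains at most one edge type with a given label.
\end{definition}

\begin{definition}
A \textbf{gluing} consists of a non-empty finite set $Y$, a vertex type $S(v)$ for each $v\in Y$, and, for each edge type $I$, a bijection
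\[ \tau_I\colon\{v\in Y: I\in\Out(S(v))\}\longrightarrow\{v\in Y: I\in\In(S(v))\}. \]
\end{definition}

\begin{lemma}\label{lem_gluing}
Up to isomorphism, efficient diagrams correspond bijectively to gluings. Under this correspondence $Y=V(\Gamma)$ and $S(v)=\rho(b^{-1}(v))$.
\end{lemma}

\begin{proof}
Let $D$ be efficient. Put $S(v)=\rho(b^{-1}(v))$ for each vertex $v$ of $\Gamma$, and $I(e)=\rho(b^{-1}(e))$ for each edge $e$. Efficiency identifies $b^{-1}(v)$ with $S(v)$ and $b^{-1}(e)$ with $I(e)$. Since $\rho$ is a covering, every $x$-edge of $\Gamma_w$ with origin in $S(v)$ lifts to an edge of $P$ with origin in $b^{-1}(v)$. Since $\Gamma$ is folded, all these lifts map to one edge of $\Gamma$. As $b$ is surjective, it follows that $e\mapsto I(e)$ is a bijection from the edges leaving $v$ to $\Out(S(v))$. The same holds for the edges entering $v$ and $\In(S(v))$. So the rule $\tau_{I(e)}(o(e))=t(e)$ defines a gluing.

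Conversely, take a gluing. Let $\Gamma$ have vertex set $Y$. For each $v\in Y$ and $I\in\Out(S(v))$, add an edge $e$ from $v$ to $\tau_I(v)$ with the label of $I$, and put $I(e)=I$. This graph is folded. Let $P$ have a vertex $(v,s)$ for each $s\in S(v)$, and an edge $(e,j)$ from $(o(e),o(j))$ to $(t(e),t(j))$ for each $j\in I(e)$. Each edge of $\Gamma_w$ that leaves or enters $s$ has exactly one lift that leaves or enters $(v,s)$. Thus the second projection is a covering, and the two projections form an efficient diagram. The two constructions are mutually inverse.
\end{proof}

The \textbf{profile} of an efficient diagram is the vector $n(D)\in\Z_{\ge0}^{\mathcal S}$ whose entry $n_S(D)$ counts the vertices of type $S$. Counting the vertices of $P$, and then the edges and vertices of $\Gamma$, gives
\begin{equation}\label{eq_linear}
\deg(D)=\frac1{|w|}\sum_{S}n_S(D)\,|S|,\qquad -\chi(D)=\sum_S n_S(D)\,\big(|\Out(S)|-1\big).
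\end{equation}
Both are linear functions of the profile.

\section{The Contraction Lemma}\label{sec_contraction}

Fix $w$ and an integer $m\ge1$. We construct a representation of a product of general linear groups that depends only on $w$ and $m$. Each efficient diagram gives an invariant polynomial on it, and each character of dimension $m$ gives a point in it.

For an edge type $I$, let $E_I$ be the complex vector space with basis indexed by the functions $I\to[m]$. Put
\[ W_S=\bigotimes_{I\in\Out(S)}E_I\ \otimes\bigotimes_{J\in\In(S)}E_J^*,\qquad W=\bigoplus_{S\in\mathcal S}W_S,\qquad K=\prod_I\mathrm{GL}(E_I). \]
The group $K$ acts on each $W_S$. The polynomial ring $\C[W]$ is graded by $\Z_{\ge0}^{\mathcal S}$, according to the degree in each summand $W_S$, and so is its subring of invariants $\C[W]^K$.

\begin{definition}
The \textbf{contraction} along an efficient diagram $D$ is the following polynomial in $X=(X_S)_S\in W$:
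\[ Z_D(X)=\sum_{(\alpha_e)}\ \prod_{v\in V(\Gamma)}X_{S(v)}\big((\alpha_e)_{o(e)=v};\,(\alpha_e)_{t(e)=v}\big). \]
The sum is over all choices of a function $\alpha_e\colon I(e)\to[m]$ for each edge $e$ of $\Gamma$, and $X_S(\,\cdot\,;\,\cdot\,)$ denotes the coordinates of the tensor $X_S$.
\end{definition}

Each edge $e$ pairs a copy of $E_{I(e)}$ with a copy of its dual. So $Z_D$ is $K$-invariant and homogeneous of multidegree $n(D)$. Moreover $Z_{D\sqcup D'}=Z_DZ_{D'}$.

Now let $R\colon G\to\mathrm U(m)$ be a representation with character $\phi$. For an edge $j$ of $\Gamma_w$, let $R_j=R$ if $w$ crosses $j$ forwards, and let $R_j=\bar R$ be the entrywise conjugate otherwise. The matrix
\[ \Pi_I=\int_G\ \bigotimes_{j\in I}R_j(g)\,dg \]
is the projection onto the $G$-invariant vectors of $\bigotimes_{j\in I}R_j$. Its rows and columns are indexed by the functions $I\to[m]$. Define a point $T^\phi\in W$ by
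\[ T_S^\phi\big((\alpha_I);(\gamma_J)\big)=\sum_{a\colon S\to[m]}\ \prod_{I\in\Out(S)}\Pi_I(a\circ o|_I,\ \alpha_I)\prod_{J\in\In(S)}\Pi_J(\gamma_J,\ a\circ t|_J). \]

\begin{lemma}[The Contraction Lemma]\label{lem_contraction}
In the notation above:
\begin{enumerate}
\item $\E_D[\phi]=Z_D(T^\phi)$ for every efficient diagram $D$. In particular, $\E_D[\phi]=0$ if $\Pi_{I(e)}=0$ for some edge $e$ of $\Gamma$.
\item For every non-zero $n\in\Z_{\ge0}^{\mathcal S}$, the component of multidegree $n$ of $\C[W]^K$ is spanned by the polynomials $Z_D$ with $n(D)=n$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec_proof}. The next example shows that non-zero local tensors can cancel in every gluing.

\begin{example}\label{ex_cancel}
Let $w=xy^2xy^3$ and $\phi=\phi_3$. Choose the basis of $R$ indexed by the two non-trivial characters of $\F_3$, which we identify with $\pm1\in\F_3$. Every $\Pi_I$ then has non-negative entries, and $\Pi_I(\alpha,\alpha)>0$ whenever the values of $\alpha$ add up to $0$.

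The diagram $\Gamma_w\to\Omega$ has a single vertex, of type $S=V(\Gamma_w)$. Let $a$ take the values $1$ and $-1$ at the two occurrences of $xy$, likewise at the two occurrences of $yx$, and the value $1$ at the three occurrences of $yy$. This $a$ contributes a positive term to a coordinate of $T_S^\phi$, so $T^\phi_S\ne0$. However, $w=(xy^2)^2y$ is primitive. By the Kurosh subgroup theorem, the cycles of any connected efficient diagram are, up to conjugacy, part of a basis of $\pi_1(\Gamma)$. Hence $\E_D[\phi]=0$ for every efficient $D$.
\end{example}

We combine the contraction lemma with the following classical result.

\begin{fact}[{Hilbert; see \cite[Chapter 5]{GW09} and \cite{Der99}}]\label{fact_hilbert}
If a complex reductive group $K$ acts rationally and linearly on a finite-dimensional space $W$, then the algebra $\C[W]^K$ is finitely generated. If the group and the action are given by polynomials over $\mathbb Q$, then a finite generating set can be computed.
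\end{fact}

\begin{theorem}[Finiteness]\label{thm_finite}
From $w$ and $m$ one can compute a finite list $\mathcal L(w,m)$ of connected efficient diagrams with the following property. Let $\phi$ be an irreducible character of dimension $m$ of any compact group, and let $D$ be an efficient diagram with $\E_D[\phi]\neq0$. Then
\[ n(D)=n(D_1)+\dots+n(D_s) \]
for some $D_1,\dots,D_s\in\mathcal L(w,m)$, not necessarily distinct, with $\E_{D_i}[\phi]\ne0$ for all $i$.
\end{theorem}

\begin{proof}
Using Fact~\ref{fact_hilbert}, compute $\delta$ such that $\C[W]^K$ is generated by its elements of total degree at most $\delta$. Let $\mathcal L(w,m)$ consist of the connected efficient diagrams with $|V(\Gamma)|\le\delta$. By Lemma~\ref{lem_gluing}, this list is finite and can be enumerated. By Lemma~\ref{lem_contraction}(2) and multiplicativity, the contractions along its members generate $\C[W]^K$.

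Hence $Z_D$ is a linear combination of products $Z_{D_1}\cdots Z_{D_s}$ with $D_i\in\mathcal L(w,m)$. Taking the component of multidegree $n(D)$, we may assume that $\sum_in(D_i)=n(D)$ in every product. Now evaluate at $T^\phi$. Since $Z_D(T^\phi)=\E_D[\phi]\neq0$, at least one product is non-zero at this point. Its factors are the numbers $\E_{D_i}[\phi]$.
\end{proof}

\section{Proof of the Main Result}\label{sec_main}

We outline the argument before giving the details. Rationality follows from Theorem~\ref{thm_finite}, because $\chi$ and $\deg$ are linear in the profile. For the gap, we project a diagram of $u^k$ to a diagram of $u$ and apply the $w$-cycles theorem. For the decay rates, we write each Fourier coefficient as a sum over efficient diagrams. By part (1), some degree contains an extremal diagram, and positivity prevents its contribution from being canceled.

\subsection*{Rationality}

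\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
Let $D$ be efficient with $\E_D[\phi]\ne0$, and take $D_1,\dots,D_s$ from Theorem~\ref{thm_finite}. By \eqref{eq_linear},
\[ \frac{-\chi(D)}{\deg(D)}=\frac{\sum_i-\chi(D_i)}{\sum_i\deg(D_i)}\ \ge\ \min_i\frac{-\chi(D_i)}{\deg(D_i)}. \]
So the infimum in Definition~\ref{def_spf} may be restricted to $\mathcal L(w,m)$. If $G$ is finite, each $\E_D[\phi]$ is a finite sum in a cyclotomic field, so one can decide whether it vanishes.
\end{proof}

\subsection*{The gap}

\begin{fact}[The $w$-cycles theorem, \cite{LW17}; see also \cite{HW16}]\label{fact_cycles}
Let $u\neq1$ be a cyclically reduced word that is not a proper power. Let $D=(P\to\Gamma)$ be a connected efficient diagram of $u$ in which every edge of $\Gamma$ has at least two preimages in $P$. Then $\deg(D)\le-\chi(D)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm_main}(2)]
The cycle $\Gamma_w$ is a $k$-fold cover of $\Gamma_u$. Suppose that $\langle\phi^j,\mathbf 1\rangle\ne0$ for some $j\le k$. Let $P$ consist of $j$ copies of $\Gamma_w$, and map them to $\Gamma=\Gamma_w$ by $j$ distinct deck transformations of this cover. The resulting diagram is efficient, with $\chi(D)=0$ and $\E_D[\phi]=\langle\phi^j,\mathbf 1\rangle\neq0$. Thus $\spi^\phi(w)=0$.

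Now suppose that $\langle\phi^j,\mathbf 1\rangle=0$ for all $1\le j\le k$. Let $D=(P\to\Gamma)$ be a connected efficient diagram of degree $d$ with $\E_D[\phi]\ne0$. By efficiency, $P$ is a subgraph of the fiber product $\Gamma\times_\Omega\Gamma_w$. Let $P'$ be its image in $\Gamma\times_\Omega\Gamma_u$. Then $P'\to\Gamma$ is an efficient diagram of $u$, of some degree $d'$. The map $P\to P'$ is at most $k$-to-one, and $P$ covers $\Gamma_u$ with degree $kd$. Therefore $d'\ge d$.

Assume that an edge $e$ of $\Gamma$ has only one preimage in $P'$. Then all edges in $I(e)$ lie over a single edge of $\Gamma_u$. So $j=|I(e)|$ is at most $k$, and $w$ crosses all these edges in the same direction. It follows that $\Pi_{I(e)}$ projects onto the invariant vectors of $R^{\otimes j}$ or of $\bar R^{\otimes j}$. By assumption there are none, so Lemma~\ref{lem_contraction}(1) gives $\E_D[\phi]=0$, a contradiction.

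Hence Fact~\ref{fact_cycles} applies to $P'\to\Gamma$, and $-\chi(D)\ge d'\ge d$.
\end{proof}

\subsection*{Fourier coefficients}

The next formula is the form of the induction-convolution lemma that we need; see \cite[Lemma 5.1]{Sho23} and \cite{PS25}. We include its short proof. For an efficient diagram $D$, we use the following notation:
\begin{itemize}
\item $\nu(D)$ is the partition of $\deg(D)$ formed by the degrees of its cycles over $\Gamma_w$;
\item $\Aut(D)$ is the group of automorphisms of $\Gamma$ that preserve vertex types;
\item $e_x(D)$ is the number of $x$-edges of $\Gamma$.
\end{itemize}
We also write $(N)_k=N(N-1)\cdots(N-k+1)$.

\begin{proposition}\label{prop_formula}
Let $\mu$ be a partition of $d$, and let $N\ge d|w|$. Then
\[ \E_w[\xi_N^{\phi,\mu}]=\sum_{D}\frac{\zeta^\mu(\nu(D))}{|\Aut(D)|}\cdot\E_D[\phi]\cdot\frac{(N)_{|V(\Gamma)|}}{\prod_{x\in B}(N)_{e_x(D)}}, \]
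where $D$ runs over the finitely many isomorphism classes of efficient diagrams of degree $d$. The last factor is $N^{\chi(D)}(1+O(1/N))$.
\end{proposition}

\begin{proof}
Choosing a Haar-random monomial matrix for each letter is the same as making two choices. The first is a uniformly random covering $\Delta\to\Omega$ with vertex set $[N]$. The second is an independent Haar-random element of $G$ on each edge of $\Delta$.

The permutation underlying $w$ is the monodromy of the covering $\Delta\times_\Omega\Gamma_w\to\Gamma_w$. So the sets $A$ in \eqref{eq_character} correspond to the subcoverings $P$ of degree $d$. Each such $P$, together with its image in $\Delta$, is an efficient diagram $D$. Conditioned on $\Delta$, the corresponding term of \eqref{eq_character} has expectation $\zeta^\mu(\nu(D))\,\E_D[\phi]$.

Given $D$, each embedding of $\Gamma$ in $\Delta$ produces a subcovering whose diagram is isomorphic to $D$. Every such subcovering arises from exactly $|\Aut(D)|$ embeddings. There are $(N)_{|V(\Gamma)|}$ injections $V(\Gamma)\to[N]$. Since $\Gamma$ is folded, each of them extends to an embedding with probability $\prod_x1/(N)_{e_x(D)}$.
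\end{proof}

\begin{corollary}\label{cor_positive}
If $\E_D[\phi]\ge0$ for every efficient diagram $D$ of $w$, then $\spi^\phi(w)=\min_\mu\beta(w,\xi^{\phi,\mu})$.
\end{corollary}

\begin{proof}
Put $s=\spi^\phi(w)$. If $s=\infty$, every term in Proposition~\ref{prop_formula} vanishes. Otherwise every term is $O(N^{-sd})$, which is \eqref{eq_lower}. By Theorem~\ref{thm_main}(1), there is an efficient $D$ with $\E_D[\phi]>0$ and $-\chi(D)=s\deg(D)$. Take $d=\deg(D)$ and $\mu=(d)$, so that $\zeta^\mu=1$. All terms are now non-negative, and one of them is of order $N^{-sd}$. Hence $\beta(w,\xi^{\phi,\mu})=s$.
\end{proof}

\begin{lemma}\label{lem_orbit}
Let $\phi$ be the orbit character of $A\rtimes Q$ given by an orbit $\mathcal O$ in the dual group $\hat A$. Then $\E_D[\phi]\ge0$ for every diagram $D$. The inequality is strict if one can choose $\theta_c\in\mathcal O$ for each cycle $c$ so that $\sum_c\theta_c\,[b(c)]=0$ in $H_1(\Gamma;\hat A)$.
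\end{lemma}

\begin{proof}
Condition on the $Q$-components of the elements on the edges of $\Gamma$. This fixes the $Q$-component of each $g_c$, and the $A$-component of $g_c$ becomes a continuous homomorphism $A^{E(\Gamma)}\to A$. So $\prod_c\phi(g_c)$ is a sum of linear characters of $A^{E(\Gamma)}$, and its conditional expectation is a non-negative integer. With positive probability all the $Q$-components are trivial. In that case the conditional expectation counts the choices $(\theta_c)$ described in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(3)]
The character $\psi=\phi\boxtimes\bar\phi$ is irreducible and non-trivial. The two coordinates of a Haar-random element of $G\times G$ are independent, so $\E_D[\psi]=|\E_D[\phi]|^2$ for every $D$. Thus $\spi^\psi(w)=\spi^\phi(w)$, and Corollary~\ref{cor_positive} applies to $\psi$. By Lemma~\ref{lem_orbit}, it also applies to every orbit character.
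\end{proof}

\section{Approximation of the Stable Primitivity Rank}\label{sec_affine}

The character $\phi_q$ is the orbit character given by all the non-trivial characters of $\F_q$. Identify the dual of $\F_q$ with $\F_q$. By Lemma~\ref{lem_orbit}, $\E_D[\phi_q]>0$ whenever the cycles of $D$ satisfy a linear relation in $H_1(\Gamma;\F_q)$ with no zero coefficient. We will find, in a finite cover of any irreducible diagram, a relation that involves a proportion $1-1/q$ of the degree.

Let $u_1,\dots,u_s$ be non-trivial cyclically reduced words in a basis of a free group $H$. Their \textbf{Whitehead graph} $\mathcal W$ has the basis elements and their inverses as vertices. Each \textbf{corner}, that is, each pair of cyclically consecutive letters $yz$ in some $u_i$, gives an edge from $y^{-1}$ to $z$. There are no loops.

\begin{fact}[Whitehead; see \cite{Sta99}]\label{fact_whitehead}
Suppose that $H$ has finite rank at least $2$, and has no non-trivial splitting $H_1*H_2$ in which every $u_i$ is conjugate into a factor. Then, in some basis of $H$, the Whitehead graph of the cyclic reductions of the $u_i$ is connected and has no cut vertex.
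\end{fact}

\begin{proposition}\label{prop_relation}
Let $D=(P\to\Gamma)$ be an irreducible diagram with $\chi(D)<0$. There are a covering $\Gamma'\to\Gamma$ of some finite degree $M$, and a coefficient $\lambda_{c'}\in\F_q$ for each component $c'$ of $P'=P\times_\Gamma\Gamma'$, such that:
\begin{enumerate}
\item $\sum_{c'}\lambda_{c'}[c']=0$ in $H_1(\Gamma';\F_q)$;
\item over each cycle of $D$, the components with $\lambda_{c'}\neq0$ have total degree $(1-1/q)M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement depends only on the group $H=\pi_1(\Gamma)$ and the conjugacy classes $u_1,\dots,u_s$ of the cycles. So we may replace $\Gamma$ by the bouquet on a basis given by Fact~\ref{fact_whitehead}. Let $U$ be the space of $\F_q$-valued circulations on $\mathcal W$, namely the functions on corners whose inflow equals their outflow at every vertex.

For a basis element $y$, let $O_y$ be the set of occurrences of $y^{\pm1}$ in the words $u_i$, and let $\varepsilon_j=\pm1$ be the exponent of the occurrence $j$. If $\varepsilon_j=1$, the corner before $j$ enters the vertex $y$, and the corner after $j$ leaves $y^{-1}$. If $\varepsilon_j=-1$, the corner before $j$ enters $y^{-1}$, and the corner after $j$ leaves $y$. This identifies $O_y$ both with the edges at $y$ and with the edges at $y^{-1}$. Restriction therefore gives two linear maps
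\[ r_y,\ r_{y^{-1}}\colon\ U\longrightarrow U_y=\Big\{\lambda\in\F_q^{O_y}:\ \sum_j\varepsilon_j\lambda_j=0\Big\}. \]
Both maps are onto. Indeed, values in $U_y$ on the edges at $y$ create excesses at the other vertices that add up to zero. These excesses can be canceled along a spanning tree of the connected graph $\mathcal W-y$. The same argument applies to $y^{-1}$.

All fibers of the two maps thus have the same size. So there is a permutation $\sigma_y$ of $U$ with
\[ r_{y^{-1}}(\sigma_y f)=r_y(f)\qquad\text{for all }f\in U. \]
Let $\Gamma'$ have vertex set $U$, with a $y$-edge from $f$ to $\sigma_yf$ for every $f$ and $y$. It is a covering of degree $M=|U|$.

When a lift $c'$ of some $u_i$ passes through a corner $\kappa$ at a vertex $f$, record the value $f(\kappa)$. Suppose that the lift crosses the edge from $f$ to $\sigma_yf$, in either direction, by the occurrence $j$. The values recorded at the two ends of this edge are $r_y(f)_j$ and $r_{y^{-1}}(\sigma_yf)_j$, and they are equal. So the recorded value is a constant $\lambda_{c'}$. The coefficient of the same edge in $\sum\lambda_{c'}[c']$ is $\sum_j\varepsilon_j\,r_y(f)_j=0$. This proves (1).

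For (2), fix a corner $\kappa$ of $u_i$. The total degree in question is the number of $f\in U$ with $f(\kappa)\neq0$. The graph $\mathcal W$ is connected, has at least four vertices and has no cut vertex, so $\kappa$ lies on a cycle of $\mathcal W$. Hence $f\mapsto f(\kappa)$ is a non-zero linear functional on $U$, and this number is $(1-1/q)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_affine}]
The equality is Theorem~\ref{thm_main}(3), and the lower bound follows from Lemma~\ref{lem_irreducible}. It remains to prove the upper bound.

If $w$ is a proper power, then $\spi^{\phi_q}(w)=0$ by Theorem~\ref{thm_main}(2), because $\langle\phi_q^2,\mathbf 1\rangle=1$. So assume that $w$ is not a proper power, and let $D$ be an irreducible efficient diagram. If $\chi(D)=0$, then $b$ is a covering of a cycle of degree at least $2$, contrary to Fact~\ref{fact_cycles}. Hence Proposition~\ref{prop_relation} applies.

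The diagram $P'\to\Gamma'$ is efficient, since $D$ is. Keep only the components with $\lambda_{c'}\ne0$, and replace $\Gamma'$ by their image. This gives an efficient diagram $D'$. Its cycles still satisfy the relation in Proposition~\ref{prop_relation}(1), because that relation is an identity of $1$-chains. Hence $\E_{D'}[\phi_q]>0$. By Proposition~\ref{prop_relation}(2) and \eqref{eq_subgraph},
\[ \spi^{\phi_q}(w)\le\frac{-\chi(D')}{\deg(D')}\le\frac{-M\chi(D)}{(1-1/q)M\deg(D)}=\frac q{q-1}\cdot\frac{-\chi(D)}{\deg(D)}. \]
Now take the infimum over $D$. The last assertion is the case $q=2$, where $\Aff(\F_2)=C_2$.
\end{proof}

\section{Proof of the Contraction Lemma}\label{sec_proof}

We use the tensor form of the first fundamental theorem of invariant theory.

\begin{fact}[{See \cite[Chapter 5]{GW09}}]\label{fact_fft}
Let $E\ne0$ be a finite-dimensional complex vector space. If $k\ne l$, there is no non-zero $\mathrm{GL}(E)$-invariant linear functional on $E^{\otimes k}\otimes(E^*)^{\otimes l}$. If $k=l$, the invariant functionals are spanned by the $k!$ complete contractions, one for each bijection from the copies of $E$ to the copies of $E^*$.
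\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem_contraction}]
Steps 1 and 2 prove part (1), and Steps 3 and 4 prove part (2).

\medskip\noindent\textbf{Step 1: Integration over the edges.}
Let $g_e$ be the random element on the edge $e$ of $\Gamma$. Expand each $\phi(g_c)$ as the trace of a product of matrices, and use $R(g^{-1})_{ij}=\overline{R(g)_{ji}}$. This gives
\[ \prod_c\phi(g_c)=\sum_{a\colon V(P)\to[m]}\ \prod_{f\in E(P)}R_{\rho(f)}\big(g_{b(f)}\big)_{a(o(f)),\,a(t(f))}. \]
By Lemma~\ref{lem_gluing}, a function $a$ on $V(P)$ is the same as a family of functions $a_v\colon S(v)\to[m]$. Likewise, the edges of $P$ over $e$ are the pairs $(e,j)$ with $j\in I(e)$. Since the $g_e$ are independent,
\[ \E_D[\phi]=\sum_{(a_v)}\ \prod_{e\in E(\Gamma)}\Pi_{I(e)}\big(a_{o(e)}\circ o|_{I(e)},\ a_{t(e)}\circ t|_{I(e)}\big). \]
This vanishes if some $\Pi_{I(e)}$ is zero.

\medskip\noindent\textbf{Step 2: Splitting the edges.}
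Since $\Pi_I^2=\Pi_I$, the factor belonging to $e$ equals
\[ \sum_{\alpha_e\colon I(e)\to[m]}\Pi_{I(e)}\big(a_{o(e)}\circ o|_{I(e)},\ \alpha_e\big)\cdot\Pi_{I(e)}\big(\alpha_e,\ a_{t(e)}\circ t|_{I(e)}\big). \]
Once all the $\alpha_e$ are fixed, the sum over $(a_v)$ factors as a product over the vertices. The factor at $v$ is $T^\phi_{S(v)}\big((\alpha_e)_{o(e)=v};(\alpha_e)_{t(e)=v}\big)$. Summing over $(\alpha_e)$ gives $Z_D(T^\phi)$.

\medskip\noindent\textbf{Step 3: Polarization.}
Let $p\in\C[W]^K$ be homogeneous of multidegree $n\neq0$. Choose a set $Y$ with a vertex type $S(v)$ for each $v\in Y$, so that each type $S$ occurs $n_S$ times. Polarizing $p$ in each $X_S$ gives a $K$-invariant linear functional $L$ on $\bigotimes_{v\in Y}W_{S(v)}$ such that
\[ p(X)=L\Big(\bigotimes_{v\in Y}X_{S(v)}\Big). \]
Let $Y_I^+=\{v:I\in\Out(S(v))\}$ and $Y_I^-=\{v:I\in\In(S(v))\}$. Grouping the tensor factors by edge type, we get
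\[ \bigotimes_{v\in Y}W_{S(v)}\ \cong\ \bigotimes_I\Big(E_I^{\otimes Y_I^+}\otimes(E_I^*)^{\otimes Y_I^-}\Big). \]

\medskip\noindent\textbf{Step 4: From invariants to gluings.}
The factor $\mathrm{GL}(E_I)$ of $K$ acts only on the $I$-th factor of the right-hand side. So $L$ lies in the tensor product, over all $I$, of the spaces of $\mathrm{GL}(E_I)$-invariant functionals on these factors. By Fact~\ref{fact_fft}, $L$ is a linear combination of complete contractions, indexed by families of bijections $\tau_I\colon Y_I^+\to Y_I^-$. If there is no such family, then $L=0$.

Each such family is a gluing. By Lemma~\ref{lem_gluing} it defines an efficient diagram $D$ with $n(D)=n$, and the value of its complete contraction on $\bigotimes_vX_{S(v)}$ is $Z_D(X)$. Hence $p$ is a linear combination of these polynomials.
\end{proof}

\appendix
\section{Glossary}

\begin{center}
\begin{tabular}{|c|l|}
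\hline
Notation & Description\\
\hline\hline
$\Gamma_w$, $\Omega$ & The cycle spelling $w$, and the bouquet\\
$D=(P\to\Gamma)$ & A diagram of $w$\\
$\E_D[\phi]$ & Expected product of $\phi$ over the cycles of $D$\\
$\spi^\phi(w)$, $\spi(w)$ & Stable $\phi$-primitivity rank, stable primitivity rank\\
$\xi^{\phi,\mu}$ & Stable irreducible character of $G\wr S_N$ supported on $\phi$\\
$\beta(w,\xi)$ & Decay rate of $\E_w[\xi]$\\
$S$, $I$ & A vertex type, an edge type\\
$n(D)$ & The profile of $D$\\
$Z_D$ & The contraction along $D$, an element of $\C[W]^K$\\
$T^\phi$ & The point of $W$ determined by $\phi$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{DGLRS12}

\bibitem[Bri87]{Bri87} M.~Brion. Sur l'image de l'application moment. \emph{S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paule Malliavin}, Lecture Notes in Math.\ 1296, Springer (1987), 177--192.

\bibitem[Cal09]{Cal09} D.~Calegari. Stable commutator length is rational in free groups. \emph{J. Amer. Math. Soc.} 22 (2009), 941--961.

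\bibitem[Der99]{Der99} H.~Derksen. Computation of invariants for reductive groups. \emph{Adv. Math.} 141 (1999), 366--384.

\bibitem[DGLRS12]{DGLRS12} J.~Draisma, D.~Gijswijt, L.~Lov\'asz, G.~Regts and A.~Schrijver. Characterizing partition functions of the vertex model. \emph{J. Algebra} 350 (2012), 197--206.

\bibitem[GW09]{GW09} R.~Goodman and N.~R.~Wallach. \emph{Symmetry, Representations, and Invariants}. Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem[HW16]{HW16} J.~Helfer and D.~T.~Wise. Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups. \emph{Int. Math. Res. Not.} (2016), no.~9.

\bibitem[LW17]{LW17} L.~Louder and H.~Wilton. Stackings and the $W$-cycles conjecture. \emph{Canad. Math. Bull.} 60 (2017), 604--612.

\bibitem[MP19]{MP19} M.~Magee and D.~Puder. Matrix group integrals, surfaces, and mapping class groups I: $U(n)$. \emph{Invent. Math.} 218 (2019), 341--411.

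\bibitem[Nes84]{Nes84} L.~Ness. A stratification of the null cone via the moment map, with an appendix by D.~Mumford. \emph{Amer. J. Math.} 106 (1984), 1281--1329.

\bibitem[PP15]{PP15} D.~Puder and O.~Parzanchevski. Measure preserving words are primitive. \emph{J. Amer. Math. Soc.} 28 (2015), 63--97.

\bibitem[PS23]{PS23} D.~Puder and Y.~Shomroni. Stable invariants of words from random matrices, with an appendix with D.~Ernst-West and M.~Seidel. arXiv:2311.17733.

\bibitem[PS25]{PS25} D.~Puder and Y.~Shomroni. Stable invariants of words from random matrices II: formulas and extensions. arXiv:2509.17271.

\bibitem[Sho23]{Sho23} Y.~Shomroni. Word measures on wreath products II. arXiv:2311.11316.

\bibitem[Sta99]{Sta99} J.~R.~Stallings. Whitehead graphs on handlebodies. \emph{Geometric Group Theory Down Under}, de Gruyter (1999), 317--330.

\bibitem[Sze07]{Sze07} B.~Szegedy. Edge coloring models and reflection positivity. \emph{J. Amer. Math. Soc.} 20 (2007), 969--988.

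\bibitem[TS26]{TS26} N.~Ta Shma. Cycle counting and character expectations using alternating structures. arXiv:2608.27593.

\bibitem[Wil18]{Wil18} H.~Wilton. Essential surfaces in graph pairs. \emph{J. Amer. Math. Soc.} 31 (2018), 893--919.

\bibitem[Wil22]{Wil22} H.~Wilton. Rationality theorems for curvature invariants of 2-complexes. Preprint, 2022.

\bibitem[Wil24]{Wil24} H.~Wilton. Rational curvature invariants of 2-complexes. \emph{Proc. R. Soc. A} 480 (2024).

\end{thebibliography}

\end{document}
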